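# Thorup–Zwick Distance Oracles in Low-Memory MPC: Logarithmic Rounds and Linear Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

Dinitz and Nazari built distance sketches of stretch $O(k^2)$ in low-memory MPC, using $(\log n)^{\Theta(k)}$ rounds and $\tilde O(m+n^{1+1/k})$ total memory. Later oracles with this total memory and constant-round queries also have quadratic stretch, even when some machines have near-linear memory.

With the same total memory, we build an oracle of stretch $O(k)$ in $O(\log n)$ rounds. With more total memory, we build sketches of stretch exactly $2k-1$ and compute $(1+\varepsilon)$-approximate single-source distances, also in $O(\log n)$ rounds. All results hold for weighted graphs. The round bound is optimal under the one-versus-two-cycles conjecture.

## 1. Introduction

The input is a simple undirected graph $G=(V,E,w)$ with $V=\{1,\dots,n\}$, $m$ edges, and positive, polynomially bounded integer weights. In *low-memory MPC*, each machine stores $O(n^\gamma)$ words, where $0<\gamma<1$. It sends and receives $O(n^\gamma)$ words per round. A word holds a polynomially bounded integer. *Total memory* is summed over all machines.

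An estimate of $d_G(u,v)$ has *stretch* $\alpha$ if it lies in $[d_G(u,v),\alpha\, d_G(u,v)]$. An *oracle* is a distributed structure that returns such estimates in $O(1)$ rounds. *Sketches* are the special case in which the estimate depends only on one record for $u$ and one for $v$.

Let $d_X^h(u,v)$ be the least length of a $u$–$v$ walk with at most $h$ edges in a graph $X$. A *$(\beta,\varepsilon)$-hopset* for $X$ is a set $H$ of weighted edges with $d_X\le d^\beta_{X\cup H}\le(1+\varepsilon)d_X$.

Throughout, $k,\gamma,\varepsilon,\rho$ are fixed and $n$ is sufficiently large in terms of them. Constants in $O(\cdot)$ are absolute. The notation $\tilde O(\cdot)$ hides polylogarithmic factors and dependence on the fixed parameters.

### Previous results

Thorup and Zwick [TZ05] gave sketches of stretch $2k-1$ and size $\tilde O(n^{1/k})$. Under the Erdős girth conjecture, their total size is optimal up to logarithmic factors.

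**Low-memory MPC.** Dinitz and Nazari [DN19] construct sketches of size $O(kn^{1/k}\log n)$ with the following tradeoffs:

- stretch $(2k-1)(1+\varepsilon)$ in $\tilde O(n^{1/k})$ rounds;
- the same stretch in $(\log n)^{\Theta(k)}$ rounds, with an extra factor $\tilde O(n^{1/k})$ in total memory;
- stretch $O(k^2)$ in $(\log n)^{\Theta(k)}$ rounds, with total memory $\tilde O(m+n^{1+1/k})$.

PRAM algorithms give $(1+\varepsilon)$-approximate single-source distances in polylogarithmically many rounds with near-linear total memory [ASZ20, Li20, RGHZL22]. All-pairs distances can be computed in $O(\log n)$ rounds, but with total memory $O(n^{3-\gamma/2})$ [HLSS19]. The recent accounts [CDMV26, CQ26] list no faster algorithms for general graphs in this model.

**Stronger models.** If at least one machine has $\tilde\Theta(n)$ memory, oracles can be built in $\mathrm{poly}(\log\log n)$ rounds. Dory and Matar [DM24] showed this for unweighted graphs, and Cho, Dory, Maus and de Vos [CDMV26] derandomized their result. Chang and Quek [CQ26] handled weighted graphs. With total memory $\tilde O(m+n^{1+1/k})$, the oracles of [DM24, CQ26] still have stretch $O(k^2)$.

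The same quadratic loss appears in Wulff-Nilsen's sequential construction [WN12], which takes time $\tilde O(m+n^{1+O(1/\sqrt k)})$ for stretch $2k-1$. See [KR25] for refinements.

### New results

All our algorithms work in low-memory MPC and succeed with probability at least $1-1/n$.

**Theorem 1 (oracles).** There is an absolute constant $C$ such that, for every integer $k\ge C/\gamma^2$, an oracle with stretch $2k-1$, size $O(kn^{1+1/k}\log n)$ and four-round queries can be built in $O(\gamma^{-1}\log n)$ rounds with total memory
$$O\big(m+n^{1+C/(\gamma k)}\big).$$
Consequently, for every integer $k>1/\gamma$, stretch $O(k/\gamma)$ is achievable in $O(\gamma^{-1}\log n)$ rounds with total memory $O(m+n^{1+1/k})$.

**Theorem 2 (sketches).** For every integer $k>1/\gamma$, sketches of size $O(kn^{1/k}\log n)$ can be built in $O(\gamma^{-1}\log n)$ rounds with either of these guarantees:

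- **(a)** stretch $2k-1$ and total memory $O((m+n^{1+\rho})n^{1/k}\log n)$, for any fixed $\rho>0$;
- **(b)** stretch $36k^2$ and total memory $O(m+n^{1+1/k})$.

**Theorem 3 (hopsets and single-source distances).** Let $0<\rho\le\gamma$, $0<\varepsilon\le1$ and $J=\lceil3/\rho\rceil$. A $((25J/\varepsilon)^J,\varepsilon)$-hopset with $O(n^{1+\rho})$ edges can be built in $O(\gamma^{-1}\log n)$ rounds with total memory $O((m+n)n^\rho)$. The same bounds suffice for $(1+\varepsilon)$-approximate single-source distances.

The condition $k>1/\gamma$ says that a sketch fits on one machine, which [DN19] also assumes. For fixed $\gamma$ and total memory $\tilde O(m+n^{1+1/k})$, the comparison is as follows.

| Result | Largest machine | Stretch | Rounds |
|---|---|---|---|
| [DN19], sketches | $n^\gamma$ | $O(k^2)$ | $(\log n)^{\Theta(k)}$ |
| [DM24, CQ26], oracles | $\tilde\Theta(n)$ | $O(k^2)$ | $\mathrm{poly}(\log\log n)$ |
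| Theorem 2(b), sketches | $n^\gamma$ | $O(k^2)$ | $O(\log n)$ |
| **Theorem 1, oracle** | $n^\gamma$ | $O(k)$ | $O(\log n)$ |

An oracle of any finite stretch distinguishes one $n$-cycle from two $n/2$-cycles by querying random pairs. The one-versus-two-cycles conjecture says that this takes $\Omega(\log n)$ rounds in low-memory MPC. Our round bounds are therefore conditionally optimal for fixed $\gamma$.

Theorem 1 gives an oracle rather than pure sketches: each vertex has a sketch and one pointer into a shared table of $o(n)$ words. For pure sketches in the same memory we improve the rounds but not the stretch. Theorem 1 also does not bound local computation by $O(m)$, so it implies no new sequential bound. We have not optimized $C$.

### Ideas and credit

**Hopsets.** We use a sampled hierarchy, as in [EN19, HP19], and nearest-neighbour lists computed by doubling, as in [CDKL19, ASZ20]. A detour argument lets us pass to the next level with a multiplicative loss arbitrarily close to 1. This removes the usual iteration over distance scales.

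**Exact stretch.** Intersecting the lowest-level lists gives a small saving, an idea from [AGH11, AG11]. We show that this saving pays for the error of the hopset. Letting the hop budget depend on the level follows [DM24].

**Linear memory.** Passing a list across every edge is expensive. Earlier work avoids this by taking a spanner, whose stretch then multiplies that of the sketches. We instead observe that a dense piece of the graph stored on one machine needs only one list per *vertex*.

Baswana–Sen clustering [BS07] packs edges into such pieces. Every edge that it fails to pack is close to a polynomially smaller vertex set. We handle paths through these edges by contracting onto that set. The contraction is related to the subemulators of [ASZ20], and combining two oracles is in the spirit of [WN12].

## 2. Primitives

Sorting, prefix sums and multisearch take $O(1/\gamma)$ rounds and linear total memory [GSZ11]. A *step* is a constant number of these operations. In $O(1)$ steps we can do each of the following:

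- compute minima, ranks and sizes within groups of records;
- gather each group of $O(n^\gamma)$ words on one machine, by sorting and then moving the groups that cross machine boundaries;
- join two tables on a key, in memory linear in the input and output.

For a join, prefix sums number the output pairs, and each output position fetches its two records by multisearch.

### Lists and packings

For $A\subseteq V$, let $N_X^h(v;A,q)$ be the list of the $q$ lexicographically smallest pairs $(d_X^h(v,a),a)$ with $a\in A$ and finite first coordinate. If there are fewer than $q$ such pairs, the list contains all of them. A list is *full* if it has $q$ entries. We say that $a$ is in a list if its pair is.

A *packing* of $X$ is a partition of its edges into *pieces*, each of which is a simple graph. Its *width* is the maximum number of vertices in a piece. Its *volume* is the sum of the vertex counts of the pieces.

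The *trivial packing* has one edge per piece, so it has width 2 and volume $2|E(X)|$. Edges added to a packed graph always become one-edge pieces.

**Lemma 4.** Suppose $X$ is given with a packing of width at most $s\ge2$ and volume $\nu$, where $s^2+sq=O(n^\gamma)$. For $h\ge1$, all lists $N_X^h(v;A,q)$ can be computed in $O(h)$ steps with total memory $O(|E(X)|+(\nu+n)q)$.

*Proof.* Write $N^j(v)$ for the list with hop bound $j$. The lists $N^0(v)$ are immediate. The *candidates* for $N^{j+1}(v)$ are the entries of $N^j(v)$, together with the pairs $(w(vx)+\ell,a)$ for edges $vx$ and entries $(\ell,a)\in N^j(x)$. No candidate underestimates $d^{j+1}(v,a)$.

Every true entry of $N^{j+1}(v)$ is a candidate. To see this, let an optimal walk to its source $a$ start by moving to $x$, where we allow $x=v$ at cost zero. If $a\notin N^j(x)$, then $q$ other sources precede $a$ at $x$. After adding the first move, they also precede $a$ at $v$, a contradiction.

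Thus $N^{j+1}(v)$ is obtained by keeping the best candidate for each source and then the best $q$ sources. Applying this pruning to a subset of the candidates never discards a true entry.

To implement an iteration, pad all lists to length $q$. Gather each piece on one machine together with the lists of its vertices. This takes $O(s^2+sq)$ words per piece and $O(|E(X)|+\nu q)$ words in total. Each piece generates and prunes the candidates for one vertex at a time. It outputs at most $q$ candidates per vertex. Finally, prune these outputs together with the old lists by sorting. ∎

**Lemma 5.** Let $K$ be a positively weighted graph on $W\subseteq V$, and let $q\ge2$. Given only the lists $N_K^1(v;W,q)$, all lists $N_K^\infty(v;W,q)$ can be computed in $O(\log q)$ steps with total memory $O(nq^2)$.

*Proof.* Let $a\in N^{2h}(v)$. Splitting an optimal walk gives a vertex $x$ with
$$d^h(v,x)+d^h(x,a)=d^{2h}(v,a).$$
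As in Lemma 4, $a\in N^h(x)$. Since weights are positive, $(d^h(v,x),x)\le(d^{2h}(v,a),a)$ lexicographically. Hence $x\in N^h(v)$, for otherwise $q$ vertices would precede $a$ in the order defining $N^{2h}(v)$.

So $N^{2h}(v)$ is obtained by pruning the at most $q^2$ pairs $(\ell+\ell',a)$ with $(\ell,x)\in N^h(v)$ and $(\ell',a)\in N^h(x)$. This takes $O(1)$ steps.

A shortest path to a member of $N^\infty(v)$ uses only members of that list, so it has fewer than $q$ edges. Thus $\lceil\log_2q\rceil$ doublings suffice. ∎

### Hierarchies

A *hierarchy of depth $J$* is a chain $V=A_0\supseteq\dots\supseteq A_J=\emptyset$. For $i<J-1$, each member of $A_i$ enters $A_{i+1}$ independently with probability $n^{-1/J}$. Put
$$q_J=\lceil10n^{1/J}\ln n\rceil.$$
Suppose that for each $i<J$ we have at most $n$ lists of capacity $q_J$. Their entries lie in $A_i$, and they are determined before $A_{i+1}$ is drawn. Then, except with probability $\tilde O(n^{-9})$:

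> **(H)** Every full list at level $i$ contains a vertex of $A_{i+1}$.

For $i<J-1$, a full list misses $A_{i+1}$ with probability at most $n^{-10}$. For $i=J-1$, a Chernoff bound gives $|A_{J-1}|<q_J$, so no list is full.

We assume (H) and the other high-probability events below. Each algorithm uses a bounded number of them, always on graphs with at least $\sqrt n$ vertices. A union bound gives the claimed success probability.

## 3. Hopsets in logarithmically many steps

**Proposition 6.** Fix an integer $J\ge2$ and $0<\varepsilon\le1$, and put $q=q_J$. Suppose $X$ has a packing of width at most $s\ge2$ and volume $\nu$, where $s^2+sq=O(n^\gamma)$. A $((25J/\varepsilon)^J,\varepsilon)$-hopset with at most $Jnq$ edges can be built in $O(\log n)$ steps with total memory $O(|E(X)|+\nu q+Jnq^2)$.

*Proof.* Put $g=\lceil4J/\varepsilon\rceil$ and $h=4g+5\le25J/\varepsilon$. Take a hierarchy $(W_i)$ of depth $J$, and set $X_0=X$. For $i=0,\dots,J-1$, do the following.

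1. Define a graph $K_i$ on $W_i$. Distinct vertices $a,b$ are joined by an edge of weight $d_{X_i}^{h^i}(a,b)$ whenever this is finite. This graph is never stored.
2. For $a\in W_i$, compute $N^1_{K_i}(a;W_i,q)=N^{h^i}_{X_i}(a;W_i,q)$ by Lemma 4.
3. Compute $T_i(a)=N^\infty_{K_i}(a;W_i,q)$ by Lemma 5.
4. Let $F_i$ contain an edge $ab$ of weight $d_{K_i}(a,b)$ for every $a\in W_i$ and every $b\ne a$ in $T_i(a)$. Set $X_{i+1}=X_i\cup F_i$.

Output $H=\bigcup_iF_i$. The size and memory bounds follow from the two lemmas. The number of steps is
$$O(h^J+J\log q)=O(h^J+\log n+J\log\log n)=O(\log n).$$
Every new edge has the length of a walk in $X$ between its endpoints, so no distance decreases.

Fix connected vertices $u,v$. We prove the following statement by induction on $i$.

> There is a $u$–$v$ walk in $X_i$ of length at most $(1+2/g)^id_X(u,v)$. Some of its visits to $W_i$ are marked, and the marks cut it into segments of at most $h^i$ edges each.

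For $i=0$, mark every vertex of a shortest path. Now consider the walk at level $i<J$. If it has no marks, it also works at level $i+1$.

Otherwise, let $a$ and $b$ be its first and last marked vertices. Keep the segment before the first mark and the segment after the last. The part between these marks has length at least $d_{K_i}(a,b)$. We replace it using a shortest $a$–$b$ path $P$ in $K_i$.

*Traversing $P$.* Start at $x=a$. If $b\in T_i(x)$, finish with at most one edge of $F_i$. Otherwise, let $x'$ be the first vertex after $x$ on $P$ that is not in $T_i(x)$. Go to the predecessor of $x'$ using at most one edge of $F_i$. Then follow the next edge of $P$, expanded into at most $h^i$ edges of $X_i$. Call this a *move*, and continue from $x'$.

A move uses at most $2h^i$ edges of $X_{i+1}$ and has length exactly $\lambda=d_{K_i}(x,x')$. The whole traversal therefore has the length of $P$.

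Since $x'\notin T_i(x)$, that list is full and all its distances are at most $\lambda$. By (H), it contains a vertex of $W_{i+1}$. So there is a round trip from $x$ to $W_{i+1}$ with at most two edges of $F_i$ and length at most $2\lambda$.

*Adding detours.* Group the moves into consecutive blocks of $g$, leaving fewer than $g$ moves at the end. In each block, choose a shortest move. Insert the round trip at its start, and mark the visit to $W_{i+1}$. These are the only marks of the new walk. Each block grows in length by a factor of at most $1+2/g$.

A new segment contains at most $2g$ moves, two detour edges, one finishing edge, and the two retained end segments. Its number of edges is therefore at most
$$4gh^i+3+2h^i\le h^{i+1}.$$
This completes the induction.

Since $W_J=\emptyset$, the final walk has no marks, so it has at most $h^J$ edges. Its stretch is at most $(1+2/g)^J\le e^{\varepsilon/2}\le1+\varepsilon$. ∎

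**Proof of Theorem 3.** Apply Proposition 6 with the trivial packing, noting that $q_J=\tilde O(n^{\rho/3})$. For single-source distances, apply Lemma 4 to $G\cup H$ with one source, $q=1$, and the hop bound of $H$. ∎

## 4. Stretch exactly $2k-1$

Let $X$ be a packed graph and $k\ge2$. Put $\varepsilon=1/(2k)$, and build a $(\beta,\varepsilon)$-hopset $H$. Take an independent hierarchy $(A_i)$ of depth $k$. For $0\le i<k$, define
$$\beta_i=(i+1)(2\beta+1),\qquad \delta_i=d^{\beta_i}_{X\cup H},\qquad B_i(v)=N^{\beta_i}_{X\cup H}(v;A_i,q_k).$$
The sketch of $v$ is the set of pairs $S(v)=\bigcup_iB_i(v)$. The estimate is
$$\operatorname{est}(u,v)=\min\{\ell+\ell':(\ell,a)\in S(u),\ (\ell',a)\in S(v)\text{ for some }a\},$$
where $\min\emptyset=\infty$. By the triangle inequality, $\operatorname{est}\ge d_X$.

**Lemma 7.** Let $2\le j\le k$ and $d=d_X(u,v)<\infty$. Then
$$\operatorname{est}(u,v)\le(2j-1)d\qquad\text{or}\qquad d_X(u,A_j)\le(j+1)d.$$

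*Proof.* Assume that $\operatorname{est}(u,v)>(2j-1)d$. Say that $x$ has an *$i$-pivot within $r$* if $B_{i-1}(x)$ contains a pair $(\ell,a)$ with $a\in A_i$ and $\ell\le r$. Property (H) gives:

> **(P)** If $a\in A_i$, $\delta_i(x,a)<\infty$ and $a\notin B_i(x)$, then $x$ has an $(i+1)$-pivot within $\delta_i(x,a)$.

Fix a shortest $u$–$v$ path in $X$. None of its vertices lies in both $B_0(u)$ and $B_0(v)$, since that would give an estimate of at most $(1+\varepsilon)d$. We have $u\in B_0(u)$ and $v\in B_0(v)$. So the path has consecutive vertices $x,y$, in this order, with $x\in B_0(u)$ and $y\notin B_0(u)$. It follows that $x\notin B_0(v)$.

Let $\omega$ be the weight of $xy$, and let $z=d-\omega=d_X(u,x)+d_X(y,v)$. Using the hopset on the two sides of $xy$, and that edge itself, gives
$$\delta_0(u,y)\le\omega+(1+\varepsilon)d_X(u,x),\qquad \delta_0(v,x)\le\omega+(1+\varepsilon)d_X(y,v).$$
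By (P), one of $u,v$ has a 1-pivot within
$$r:=\omega+(1+\varepsilon)z/2.$$
In the same way, $X\cup H$ has a $u$–$v$ walk with at most $2\beta+1$ edges and length at most
$$\lambda:=\omega+(1+\varepsilon)z.$$

We claim that, for $1\le i\le j$, one of $u,v$ has an $i$-pivot within $r+(i-1)\lambda$. Suppose this holds for some $i<j$. Say that $u$ has the pivot $a$; the other case is symmetric. Since $\beta_i=\beta_{i-1}+2\beta+1$, we have $\delta_i(v,a)\le r+i\lambda$. If $a\in B_i(v)$, then
$$\operatorname{est}(u,v)\le2r+(2i-1)\lambda=(2i+1)\omega+2i(1+\varepsilon)z\le(2i+1)d,$$
because $2i\varepsilon\le1$. This contradicts our assumption. So (P) gives $v$ an $(i+1)$-pivot within $r+i\lambda$, which proves the claim.

Finally,
$$r+(j-1)\lambda=j\omega+(j-\tfrac12)(1+\varepsilon)z\le jd.$$
Thus one of $u,v$ is within $jd$ of $A_j$, and $d_X(u,A_j)\le(j+1)d$. ∎

**Proposition 8.** Fix $k\ge2$ and $\rho>0$. Suppose $X$ has a packing of width at most $s\ge2$ and volume $\nu$, where $s^2+sq_k=O(n^\gamma)$. The sketches above have stretch $2k-1$ and size $O(kq_k)$. They can be built in $O(\log n)$ steps with total memory
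$$O\big(|E(X)|+(\nu+n^{1+\rho})q_k\big).$$

*Proof.* The stretch follows from Lemma 7 with $j=k$, since $A_k=\emptyset$.

Build $H$ by Proposition 6 with $J=\max\{k,\lceil2/\rho\rceil\}$. Then $q_J\le q_k$ and $|H|\le Jnq_J\le n^{1+\rho}$, so this stays within the memory bound. Compute the lists $B_i$ by Lemma 4. This takes $O(k^2\beta)$ further steps, a number independent of $n$. ∎

The trivial packing gives **Theorem 2(a)**.

## 5. Packing all edges that are far from a small set

Part (a) of the next lemma is the Baswana–Sen spanner [BS07]. Part (b) is the new use of their clustering.

**Lemma 9.** Fix integers $t,\sigma\ge2$. Each of the following can be computed in $O(t)$ steps.

**(a)** A subgraph of $G$ with $\tilde O(n^{1+1/t})$ edges that preserves distances within a factor $2t-1$. The total memory is $O(m)+\tilde O(n^{1+1/t})$.

**(b)** A spanning subgraph $L$, a packing of $L$, and a set $Z\subseteq V$, such that:

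1. the packing has width at most $2\lceil n^{1/\sigma}\rceil$ and volume $\tilde O(n^{1+1/(t\sigma)})$;
2. $|Z|\le(t+2)n^{1-1/\sigma}$;
3. each endpoint $x$ of each edge $e\in E\setminus E(L)$ satisfies $d_L(x,Z)\le t\,w(e)$.

The total memory is $O(m)+\tilde O(n^{1+1/(t\sigma)})$.

*Proof.* Let $D=n^{1/t}$ in (a) and $D=n^{1/(t\sigma)}$ in (b). Put $q=\lceil10D\ln n\rceil$. Set $Z_0=V$, and obtain $Z_{i+1}$ by sampling $Z_i$ at rate $1/D$. In (a), set $Z_t=\emptyset$ instead.

We maintain live edges $E_i$, selected edges $Y$, and a partial map $c_i:V\to Z_i$. Initially $E_0=E$, $Y=\emptyset$ and $c_0(v)=v$. The *cluster* with centre $z$ is $C_i(z)=c_i^{-1}(z)$.

In phase $i=0,\dots,t-1$, all vertices $v$ do the following simultaneously.

- For each cluster $C_i(z)$ containing an $E_i$-neighbour of $v$, find a lightest edge $f(v,z)\in E_i$ from $v$ into that cluster. The cluster of $v$ itself is treated like any other.
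- Order these centres by $w(f(v,z))$, breaking ties by name. *Scan* them up to and including the first member of $Z_{i+1}$. If there is none, scan all of them.
- For each scanned $z$, add $f(v,z)$ to $Y$ and *retire* all edges of $E_i$ from $v$ into $C_i(z)$.
- If the scan found $z\in Z_{i+1}$, set $c_{i+1}(v)=z$. Otherwise leave $c_{i+1}(v)$ undefined.

The edges retired by neither endpoint form $E_{i+1}$. Assign every retired edge to one triple $(i,v,z)$ that retired it. A phase takes $O(1)$ steps.

The scan order is independent of the sampling of $Z_{i+1}$. So, except with probability $\tilde O(n^{-9})$, every scan has at most $q$ centres. For the last phase of (a), this holds because $|Z_{t-1}|<q$. In particular, $|Y|\le tnq$.

We claim that every endpoint $x$ of an edge $e\in E_i$ has $c_i(x)$ defined, and that
$$d_Y(x,c_i(x))\le i\,w(e).\tag{1}$$
This is clear for $i=0$. Assume it for $i$. If $v$ scans $z$, applying (1) to the other endpoint of $f(v,z)$ gives
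$$d_Y(v,z)\le(i+1)\,w(f(v,z)).\tag{2}$$
An edge $e\in E_{i+1}$ at $v$ leads into a cluster that $v$ did not scan. Hence $v$ stopped at some $z\in Z_{i+1}$ with $w(f(v,z))\le w(e)$. Now (2) proves (1) for $i+1$.

For an edge $e=vy$ assigned to $(i,v,z)$, inequalities (1) and (2) give
$$d_Y(y,z)\le i\,w(e),\qquad d_Y(v,z)\le(i+1)\,w(e).\tag{3}$$

**Part (a).** Every edge is retired, because $Z_t=\emptyset$. By (3), $Y$ has stretch $2t-1$.

**Part (b).** Put $s=\lceil n^{1/\sigma}\rceil$. Call a cluster *small* if it has at most $s$ vertices, and *large* otherwise. Let $Z$ consist of $Z_t$ and the centres of all large clusters in phases $0,\dots,t-1$.

Each phase has at most $n/s$ large clusters. A Chernoff bound gives $|Z_t|\le2n^{1-1/\sigma}$. This proves property 2.

Let $L$ consist of $Y$ and all edges assigned to triples $(i,v,z)$ with $C_i(z)$ small. Any other edge lies in $E_t$ or is assigned to a large cluster. Property 3 follows from (1) in the first case and from (3) in the second.

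It remains to pack $L$. Make each edge of $Y$ its own piece. For each small cluster $C_i(z)$, let $M_i(z)$ be the set of vertices that scanned $z$ in phase $i$. Split $M_i(z)$ into $\lceil|M_i(z)|/s\rceil$ groups of at most $s$ vertices. Each group gives one piece, consisting of the edges outside $Y$ assigned to $(i,v,z)$ with $v$ in the group.

The vertices of this piece lie in the group or in $C_i(z)$, so there are at most $2s$ of them. The pieces of one cluster have total volume at most
$$|M_i(z)|+|C_i(z)|\left\lceil\frac{|M_i(z)|}{s}\right\rceil\le2|M_i(z)|+|C_i(z)|.$$
In each phase, $\sum_z|M_i(z)|\le nq$ and $\sum_z|C_i(z)|\le n$. The total volume is therefore $O(tnq)$, which proves property 1. Cluster sizes and groups are found by sorting and ranking. ∎

**Proof of Theorem 2(b).** Apply Lemma 9(a) with $t=3k$. Apply Proposition 8 to the resulting spanner, with the trivial packing, parameter $3k$, and $\rho=1/(3k)$. The stretch is $(6k-1)^2\le36k^2$. The total memory is $O(m)+\tilde O(n^{1+2/(3k)})$. ∎

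## 6. Proof of Theorem 1

Take $C=10^5$ and $k\ge C/\gamma^2$. Set
$$\sigma=\lceil3/\gamma\rceil,\qquad t=\left\lfloor\frac{k}{2100\sigma^2}\right\rfloor,\qquad \kappa=t\sigma.$$
Then $4\le\sigma\le4/\gamma$, $t\ge2$, and
$$\gamma k/16800\le\kappa\le k.\tag{4}$$

### Construction

**1. Pack.** Compute $L$ and $Z$ by Lemma 9(b). Call the edges of $G$ outside $L$ *unpacked*.

**2. Sketch $L$ twice.** Apply Proposition 8 to $L$, with $\rho=1/\kappa$, for two values of the parameter. Parameter $k$ gives sketches $S$ and an estimate $\operatorname{est}_L$. Parameter $\kappa$ gives auxiliary sketches $S'$, with hierarchy $(A'_i)$.

**3. Choose leaders.** Let $U=Z\cup A'_t$ and $R(x)=d_L(x,U)$. The expected size of $A'_t$ is $n^{1-1/\sigma}$. So, with high probability,
$$\tfrac12n^{1-1/\sigma}\le|U|\le(t+4)n^{1-1/\sigma}.\tag{5}$$
Apply Lemma 4 with source set $U$ and $q=1$ to $L$ together with a hopset from stage 2. Every $x$ with $R(x)<\infty$ obtains a *leader* $\pi(x)\in U$ and a value $r(x)$ with
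$$d_L(x,\pi(x))\le r(x)\le2R(x).$$

**4. Contract.** A *link* $(x,y,\ell)$ is either an edge $xy$ of $G$ of weight $\ell$, or an entry $(\ell,y)\in S'(x)$. Define a graph $Q$ on $U$ as follows. For every link whose ends have distinct leaders, add an edge $\pi(x)\pi(y)$ of weight $r(x)+\ell+r(y)$. Among parallel edges keep only the lightest.

**5. Sketch $Q$.** Apply Theorem 2(b) to $Q$ with parameter $\sigma$. This gives an estimate $\operatorname{est}_Q$ of stretch $36\sigma^2$ for $d_Q$.

The oracle stores $S(v)$, $\pi(v)$ and $r(v)$ for each vertex, and a table of the sketches of $Q$. On query $(u,v)$ it returns
$$\min\big\{\operatorname{est}_L(u,v),\ \ r(u)+\operatorname{est}_Q(\pi(u),\pi(v))+r(v)\big\}.\tag{6}$$
The second term is infinite if either leader is undefined.

### Stretch

Every link $(x,y,\ell)$ has $\ell\ge d_G(x,y)$. Hence $d_Q\ge d_G$ on $U$, and neither term of (6) underestimates $d_G(u,v)$.

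For vertices with leaders, write $\Delta(x,y)=d_Q(\pi(x),\pi(y))$. This function satisfies the triangle inequality. For every link between such vertices,
$$\Delta(x,y)\le\ell+2R(x)+2R(y).\tag{7}$$
We also use the inequality $R(y)\le R(x)+d_L(x,y)$.

**Lemma 10.** If $R(x)<\infty$ and $d_L(x,y)<R(x)/(2t)$, then $\Delta(x,y)\le15R(x)$.

*Proof.* We have $(t+1)d_L(x,y)<R(x)\le d_L(x,A'_t)$. Apply Lemma 7 to $S'$ with $j=t$. It gives links $(x,a,\ell)$ and $(y,a,\ell')$ with
$$\ell+\ell'\le(2t-1)d_L(x,y)\le R(x).$$
Both $a$ and $y$ are within $R(x)$ of $x$ in $L$, so $R(a),R(y)\le2R(x)$. Applying (7) twice,
$$\Delta(x,y)\le\ell+\ell'+2R(x)+4R(a)+2R(y)\le15R(x).\qquad∎$$

**Lemma 11.** Suppose a $u$–$v$ path $P$ in $G$ has length $d$ and contains an unpacked edge. Then $R(x)\le td$ for every vertex $x$ of $P$, and $\Delta(u,v)\le58td$.

*Proof.* From $x$, follow $P$ towards an unpacked edge, and stop just before the first one, $e$. If the length travelled is $\ell$, Lemma 9(b) gives $R(x)\le\ell+t\,w(e)\le td$. In particular, every vertex of $P$ has a leader.

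Now traverse $P$, starting with $x=u$. Let $y$ be the last vertex at or after $x$ such that $P[x,y]$ lies in $L$ and has length less than $R(x)/(2t)$. If $R(x)=0$, take $y=x$. In both cases $\Delta(x,y)\le15R(x)$, by Lemma 10.

If $y=v$, stop. This final part contributes at most $15td$.

Otherwise, let $y'$ follow $y$ on $P$, and let $\lambda$ be the length of $P[x,y']$. There are two cases.

- If $yy'\in L$, the choice of $y$ gives $R(x)\le2t\lambda$. Hence $R(y),R(y')\le R(x)+\lambda\le3t\lambda$.
- If $yy'$ is unpacked, then $R(y),R(y')\le t\,w(yy')\le t\lambda$. Also $R(x)\le d_L(x,y)+t\,w(yy')\le t\lambda$.

In either case, applying (7) to the edge $yy'$ gives
$$\Delta(x,y')\le15R(x)+\lambda+2R(y)+2R(y')\le43t\lambda.$$
Continue from $x=y'$. The subpaths charged in this way are edge-disjoint, so they contribute at most $43td$ in total. Adding the final part proves the lemma. ∎

Let $d=d_G(u,v)<\infty$, and fix a shortest $u$–$v$ path. If it lies in $L$, the first term of (6) is at most $(2k-1)d$. Otherwise, Lemma 11 bounds the second term by
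$$4td+36\sigma^2\cdot58td\le2100\sigma^2td\le kd.$$
The oracle therefore has stretch $2k-1$.

### Resources

**Stages 1–4.** The packing has width $s=O(n^{1/\sigma})$ and volume $\tilde O(n^{1+1/\kappa})$. All lists in stages 2 and 3 have capacity $q=\tilde O(n^{1/\kappa})$. Thus
$$s^2+sq=\tilde O(n^{2/\sigma})=O(n^\gamma),$$
as Lemma 4 and Proposition 8 require. Stages 1–3 use total memory $O(m)+\tilde O(n^{1+2/\kappa})$. There are $m+\tilde O(n^{1+1/\kappa})$ links, so stage 4 takes $O(1)$ steps within the same bound.

**Stage 5.** By (5), $|U|\ge\sqrt n$, so the weights of $Q$ are polynomially bounded in $|U|$. Also $\sigma>1/\gamma$, so Theorem 2(b) applies. It uses total memory $O(|E(Q)|+|U|^{1+1/\sigma})$, and (5) gives
$$|U|^{1+1/\sigma}=\tilde O\big(n^{1-1/\sigma^2}\big).$$
The same calculation shows that the table of sketches of $Q$ has $o(n)$ words.

**Totals.** By (4), the total memory is
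$$O(m+n^{1+3/\kappa})=O\big(m+n^{1+C/(\gamma k)}\big).$$
Each of the five stages takes $O(\log n)$ steps, giving $O(\gamma^{-1}\log n)$ rounds. After the auxiliary data are discarded, the oracle has size $O(kn^{1+1/k}\log n)$.

**Queries.** Pad the vertex records to a common length and store them in vertex order, so that their addresses can be computed. Each record also holds the address of its leader's sketch. Every record and every sketch fits on one machine. A query fetches the records of $u$ and $v$ in two rounds, and their leaders' sketches in two more. It then evaluates (6) locally.

For the last statement of Theorem 1, let $k>1/\gamma$. Apply the first statement with parameter $\lceil Ck/\gamma\rceil$, which is at least $C/\gamma^2$. ∎
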